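\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.13in]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!50!black,citecolor=blue!50!black,urlcolor=blue!50!black]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Fn}{\mathcal F_n}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{A Local Franel--Landau Theorem:\\ The Exact Exponent for Farey Fractions in Short Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $x_1<\dots<x_A=1$ be the positive Farey fractions of order $n$, continued periodically, and let $\Theta$ be the supremum of the real parts of the zeros of $\zeta(s)$. We prove that, for every fixed $\eta>0$,
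\[
  \sum_{i=1}^{A}\Bigl|x_{i+h}-x_i-\frac hA\Bigr|=h^{\Theta/2+o(1)}
\]
as $h\to\infty$, uniformly for $h\le n^{2-\eta}$. Equivalently, the number of Farey fractions in a random interval with expected count $h$ has mean deviation $h^{\Theta/2+o(1)}$. The Franel--Landau criterion for the Riemann hypothesis is therefore valid at every scale. We also find the exponent of each moment of order $1\le p\le2$. It changes form at $p=2/(2-\Theta)$, and above this threshold we give an asymptotic formula for $h=O(n)$, the range of the Mayer--Erdős problem.
\end{abstract}

\section{Introduction}

Let $\Fn$ be the set of all reduced fractions with denominator at most $n$, and put $A=\sum_{q\le n}\varphi(q)$. List $\Fn$ in increasing order as $(x_i)_{i\in\Z}$, with $x_0=0$, so that $x_{i+A}=x_i+1$. For $1\le h\le A$ write
\[
  \delta=\frac hA,
  \qquad
  \Delta(\alpha)=\#\bigl(\Fn\cap(\alpha,\alpha+\delta]\bigr)-h.
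\]
Thus $\Delta$ is the error in the Farey count for an interval with expected count $h$. We study its norms $\|\Delta\|_p$ in $L^p[0,1]$ and, for integers $h$, the sum
\[
  G_n(h)=\sum_{i=1}^{A}\Bigl|x_{i+h}-x_i-\frac hA\Bigr|.
\]
Throughout, $\Theta\in[1/2,1]$ is the supremum of the real parts of the zeros of $\zeta(s)$.

Three scales have been studied separately. For $h\asymp n^2$, Franel and Landau showed that the Riemann hypothesis is equivalent to the bound $\sum_{i\le A}|x_i-i/A|\ll n^{1/2+\eps}$ \cite{Franel,Landau}. Other norms of the global discrepancy were treated by Stechkin and Dress \cite{Stechkin,Dress}. For fixed $h$, the count has a limit law \cite{KZ,Marklof}, and the pair correlation and the mean square of $x_{i+h}-x_i$ are known \cite{BZ,Hall,BCZ,DNNZ}. The scale $h\asymp n$ is that of the Mayer--Erdős problem. Following work of Erdős and van Doorn \cite{Erdos,vanDoorn}, Cipollini solved that problem asymptotically by a worst-case count in intervals of length about $1/n$ \cite{Cipollini}, and Wang, Xie and Zhao then obtained an exact formula \cite{WXZ}.

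In the worst case such an interval has an error of order $h$. A second moment estimate bounds the error in a typical short interval by about $h^{1/2}$, and we know of no earlier bound with a smaller exponent. We determine the exponent of the mean error at all these scales at once.

\begin{theorem}\label{thm:main}
Fix $0<\eta<1$. As the integer $h$ tends to infinity, uniformly for all $n$ with $h\le n^{2-\eta}$,
\[
  G_n(h)=\|\Delta\|_1=h^{\Theta/2+o(1)}.
\]
Consequently, the Riemann hypothesis holds if and only if $G_n(h)\le h^{1/4+o(1)}$ along a single sequence of such pairs $(n,h)$. Moreover, $\sum_{i\le A}|x_i-i/A|=n^{\Theta+o(1)}$ as $n\to\infty$.
\end{theorem}

Here $h$ may grow arbitrarily slowly with $n$, and the lower bound holds for every large $h$, not just for a subsequence. Theorem \ref{thm:main} comes from the case $p=1$ of the next result. We write $t_+=\max(t,0)$.

\begin{theorem}\label{thm:moments}
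Fix $0<\eta<1$ and $1\le p\le2$, and put $H=\min(h,n^2/h)$. As $h\to\infty$, uniformly for $h\le n^{2-\eta}$,
\[
  \|\Delta\|_p=h^{\Theta/2+o(1)}\,H^{(1-1/p-\Theta/2)_+}.
\]
The upper bound holds in the whole range $h\le A$.
\end{theorem}

The exponent changes form at
\[
  p_0=\frac{2}{2-\Theta},
\]
and the disparity between low and high moments is greatest at the Mayer--Erdős scale. Above $p_0$ the moments are governed by the function behind Cipollini's constant $1/4$, namely
\[
  S(x)=\sum_{1\le m<x}\Bigl(1-\frac mx\Bigr)\frac{\varphi(m)}m\qquad(x\ge0).
\]
Extend $S$ to an odd function, and set
\[
  E(x)=S(x)-\frac{3x}{\pi^2},
  \qquad
  J_p(y)=\int_\R|E(x+y)-E(x)|^p\,dx.
\]

\begin{theorem}\label{thm:asymptotic}
Fix $p>p_0$ and $C>0$. As $h\to\infty$, uniformly for $h\le Cn$,
\[
  \int_0^1|\Delta|^p\sim n^{p-1}\sum_{q\ge1}\frac{\varphi(q)}{q^{p+1}}J_p(qn\delta)\asymp h^{p-1}.
\]
If also $h/n\to0$, then
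\[
  \int_0^1|\Delta|^p\sim2\Bigl(\frac{\pi^2}3\Bigr)^{p-2}h^{p-1}\int_0^\infty\frac{J_p(y)}{y^p}\,dy.
\]
\end{theorem}

All three theorems are unconditional. Under the Riemann hypothesis they say that, for $h=O(n)$, the variance of the count has order $h$ while its mean deviation is only $h^{1/4+o(1)}$, with the transition at $p=4/3$. The bound $\Theta\le7/8$ of the preprint \cite{OpenAI} gives $G_n(h)\le h^{7/16+o(1)}$. An announcement of a proof of the Riemann hypothesis is reported in \cite{Ford}. Our proofs use neither claim.

The main tool is a bound for the quadratic variation of the Mertens function. For the upper bound, it controls the $L^1$ norm of an exponential sum, which avoids the square-root loss of the second moment method. For the lower bound, it lets us evaluate $\Delta$ on average near the fractions with a given denominator. A single zero of $\zeta(s)$ then forces this average to be large.

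\section{Reduction to sums of the Mertens function}

We write $e(t)=e^{2\pi it}$, $\widehat F(\xi)=\int F(t)e(-\xi t)\,dt$, and $\|\theta\|$ for the distance from $\theta$ to $\Z$. Implied constants may depend on fixed parameters and test functions, but never on $n$ or $h$. Since $n^2\ll A\le n^2$, we have $h\le n^2\delta\ll h$.

Suppose first that $h$ is an integer. Then
\[
  \Delta(\alpha)=\sum_{i\in\Z}\bigl(\1_{\alpha\ge x_{i+h}-\delta}-\1_{\alpha\ge x_i}\bigr),
\]
and for each $\alpha$ all nonzero terms have the same sign. Integrating the absolute value over one period gives
\begin{equation}\label{eq:G}
  G_n(h)=\|\Delta\|_1.
\end{equation}
From now on $h$ may be real.

Let $M(x)=\sum_{m\le x}\mu(m)$ and $\psi(x)=x-\lfloor x\rfloor-1/2$. For $v\ge1$ let $N_v(\alpha)$ be the number of integers $a$ with $\alpha<a/v\le\alpha+\delta$, and put
\[
  f_v(\alpha)=N_v(\alpha)-v\delta=\psi(v\alpha)-\psi(v\alpha+v\delta).
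\]
Möbius inversion gives
\begin{equation}\label{eq:decomposition}
  \Delta=\sum_{v\le n}M(n/v)f_v.
\end{equation}
Each $f_v$ has mean zero and satisfies $\|f_v\|_1\le2v\delta$. Its Fourier coefficients are
\begin{equation}\label{eq:fourier}
  \int_0^1f_v(\alpha)e(-k\alpha)\,d\alpha=v\1_{v\mid k}\,\frac{e(k\delta)-1}{2\pi ik}\qquad(k\ne0).
\end{equation}

\section{Auxiliary estimates}

The only deep fact about $\zeta(s)$ that we need is Littlewood's bound: if $\sigma>\Theta$, then
\begin{equation}\label{eq:littlewood}
  \frac1{\zeta(s)}\ll(1+|\Im s|)^\eps\qquad(\Re s\ge\sigma).
\end{equation}
The proof in \cite[Section 14.2]{Titchmarsh} is written for $\Theta=1/2$ and works for any $\Theta$.

For a function $F$ on a subset of $\R$, define
\[
  \|F\|_*=\sup|F|+\sup_{t_0<\dots<t_k}\Bigl(\sum_{i=1}^k|F(t_i)-F(t_{i-1})|^2\Bigr)^{1/2}.
\]
This norm satisfies $\|F_1F_2\|_*\le\|F_1\|_*\|F_2\|_*$. It does not increase under restriction or a monotone change of variable, and it is at most $\sup|F|$ plus the total variation.

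\begin{lemma}[Sampling]\label{lem:sampling}
If $F$ is measurable and vanishes outside an interval of length $V$, then for $r>0$
\[
  \sum_{i\in\Z}F(ri)=\frac1r\int_\R F+O\bigl((1+V/r)^{1/2}\|F\|_*\bigr).
\]
\end{lemma}

\begin{proof}
The difference is the average over $0\le t\le r$ of $\sum_i(F(ri)-F(ri+t))$. This sum has $O(1+V/r)$ nonzero terms, so the Cauchy--Schwarz inequality applies.
\end{proof}

\begin{lemma}[Fourier integrals]\label{lem:band}
If $T\ge1$ and $|a(t)|\le1/T$, then $g(u)=\int_{-T}^Ta(t)e^{itu}\,dt$ satisfies $\|g\|_*\ll1$.
\end{lemma}

\begin{proof}
Clearly $|g|\le2$. Let $\gamma$ be the real or imaginary part of $g$. By Plancherel's theorem, $\int\gamma^2\ll1/T$ and $\int\gamma'^2\ll T$. For real $b,c$ we have $(b-c)^2\le2\bigl|b|b|-c|c|\bigr|$. Hence
\[
  \sum_i|\gamma(t_i)-\gamma(t_{i-1})|^2\le4\int_\R|\gamma\gamma'|\ll1.\qedhere
\]
\end{proof}

The following estimate is used in both halves of the proof.

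\begin{lemma}[Variation of the Mertens function]\label{lem:mertens}
Let $\sigma>\Theta$. For every $D>0$, the restriction of $M$ to $[0,D]$ satisfies $\|M\|_*\ll D^\sigma$.
\end{lemma}

\begin{proof}
The total variation is at most $D$, so we may assume that $\sigma<1$ and $D\ge2$. Fix $\Theta<\sigma'<\sigma$, and let $T\asymp D^2$ be a power of $2$. It suffices to consider $M$ at half-integers $x\le D+1$. At these points Perron's formula and \eqref{eq:littlewood} give
\[
  M(x)=\frac{x^{\sigma'}}{2\pi}\int_{-T}^T\frac{e^{it\log x}}{(\sigma'+it)\zeta(\sigma'+it)}\,dt+O(1).
\]
Split the integral into the range $|t|\le1$ and $O(\log D)$ dyadic ranges. By Lemma \ref{lem:band} and \eqref{eq:littlewood}, each piece has norm $O(D^\eps)$. The factor $x^{\sigma'}$ has norm $O(D^{\sigma'})$. The error term is a bounded function on $O(D)$ points, so it has norm $O(D^{1/2})$. Taking $\eps$ small proves the lemma.
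\end{proof}

Next we construct a smooth average of $M$ that is large somewhere in every sufficiently long range. Let $U$ be a smooth function compactly supported in $(1/4,1/2)$, and suppose that $U_1(t)=U(t)/t$ has integral zero. Define
\[
  \Omega(y)=\frac1{y^2}\sum_{i\ge1}U_1(i/y),
  \qquad
  P(X)=\int_0^\infty M(Xy)\Omega(y)\,\frac{dy}y.
\]
The function $\Omega$ vanishes for $y\le2$. By Poisson summation, $\Omega(y)=y^{-1}\sum_{m\ne0}\widehat U_1(my)$, so $\Omega$ and $\Omega'$ decay faster than any power of $y$. It follows from Lemma \ref{lem:mertens} that
\begin{equation}\label{eq:P-bound}
  |P(X)|+X|P'(X)|\ll X^\sigma\qquad(X>0,\ \sigma>\Theta).
\end{equation}

\begin{lemma}[Oscillation]\label{lem:oscillation}
Let $0<\eps<1/10$. There is a choice of $U$ such that, for every large $Y$, some $X_0\in[Y^{1-\eps},Y]$ satisfies
\[
  |P(X)|\ge Y^{\Theta-\eps}\qquad\text{whenever}\qquad X_0\le X\le(1+Y^{-\eps})X_0.
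\]
\end{lemma}

\begin{proof}
We adapt the kernel method of Pintz \cite{Pintz}. Fix a zero $\rho$ whose real part $\beta$ exceeds $\Theta-\eps/8$. The functions $t^{-1}$ and $t^{-\rho}$ are linearly independent, so we can choose $U$ with $\int U(t)t^{-1}\,dt=0$ and $\int U(t)t^{-\rho}\,dt\ne0$.

The transform $\widetilde\Omega(s)=\int\Omega(y)y^{s-1}\,dy$ is entire and bounded in vertical strips. Termwise integration gives
\[
  \widetilde\Omega(s)=\zeta(2-s)\int U(t)t^{-s}\,dt\qquad(\Re s<1).
\]
In particular $\widetilde\Omega(\rho)\ne0$. For $\Re s>1$ we have $\int_0^\infty P(X)X^{-s-1}\,dX=\widetilde\Omega(s)/(s\zeta(s))$.

Put
\[
  k(x)=\frac1{2\pi i}\int_{(2)}\frac{s(s-1)\zeta(s)}{(s-\rho)(s+1)^4}\,x^s\,ds.
\]
The integrand is holomorphic for $\Re s\ge0$. Moving the line to the right shows that $k(x)=0$ for $x\le1$, and moving it to $\Re s=0$ shows that $k$ is bounded. Moreover,
\[
  \int_0^YP(X)k(Y/X)\,\frac{dX}X
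  =\frac1{2\pi i}\int_{(2)}\frac{(s-1)\widetilde\Omega(s)}{(s-\rho)(s+1)^4}\,Y^s\,ds
  =cY^\rho+O(1),
\]
where $c\ne0$ and the last step again moves the line to $\Re s=0$. Thus $\int_0^Y|P(X)|\,dX/X\gg Y^\beta$.

Apply \eqref{eq:P-bound} with $\sigma=\Theta+\eps/8$. The range $X\le Y^{1-\eps}$ contributes $O(Y^{\Theta-3\eps/8})=o(Y^\beta)$. Hence $|P(X_0)|\ge Y^{\Theta-\eps/4}$ for some $X_0\in[Y^{1-\eps},Y]$. By \eqref{eq:P-bound}, $P$ changes by only $O(Y^{\Theta-7\eps/8})$ on the stated interval.
\end{proof}

\section{The lower bound}

We prove the lower bound in Theorem \ref{thm:moments}. Fix $0<\eps<\eta/30$, and take $U$ from Lemma \ref{lem:oscillation}. Let $K$ be the Schwartz function with $\widehat K(t)=2\pi iU(t)/(e(t)-1)$, and put
\[
  \Delta^\sharp(x)=\int_\R\Delta(x-\delta u)K(u)\,du,
  \qquad
  T(q)=\sum_{\substack{a\bmod q\\(a,q)=1}}\Delta^\sharp(a/q).
\]
By \eqref{eq:decomposition} and \eqref{eq:fourier},
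\begin{equation}\label{eq:T}
  T(q)=\sum_{v,j\ge1}M(n/v)\,c_q(vj)\,\frac{U(vj\delta)}j,
\end{equation}
where $c_q$ is the Ramanujan sum.

Hölder's inequality gives $|\Delta^\sharp(x)|^p\ll\delta^{-1}\int_\R|\Delta(y)|^p\,|K((x-y)/\delta)|\,dy$. Therefore the sum of $|\Delta^\sharp|^p$ over any $\delta$-separated subset of $\R/\Z$ is $O(\delta^{-1}\|\Delta\|_p^p)$. If $4Q^2\delta\le1$, the fractions with denominator at most $2Q$ form such a set. A second use of Hölder's inequality yields
\begin{equation}\label{eq:test}
  \sum_{q\le2Q}|T(q)|\ll\delta^{-1}(Q^2\delta)^{1-1/p}\|\Delta\|_p.
\end{equation}

\subsection{Averaging over one denominator}

Put $b(q)=\sum_{d\mid q}d^{-1/2}$. The series $\sum_{d,d'}(dd')^{-1/2}/[d,d']$ converges, so
\begin{equation}\label{eq:b}
  \sum_{q\le2Q}b(q)^2\ll Q.
\end{equation}

\begin{lemma}[Evaluation of the average]\label{lem:T}
If $q\le\delta^{-1/2}$ and $X=qn\delta\ge1$, then
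\[
  T(q)=\frac{\varphi(q)}{q^2\delta}P(X)+O\bigl(h^\eps b(q)^2X^\Theta\delta^{-1/2}\bigr).
\]
\end{lemma}

\begin{proof}
Put $I=h^{\eps/4}$, $V_1=1/(qI\delta)$ and $\sigma=\Theta+\eps/4$. Note that $X\le n\sqrt\delta\ll\sqrt h$. Fix $\ell\ge2$ so large that $nI^{-\ell}\ll\delta^{-1/2}$.

First let $v<V_1$. By Poisson summation, the sum of $c_q(vj)U(vj\delta)/j$ over $j$ equals
\[
  \sum_{\substack{a\bmod q\\(a,q)=1}}\ \sum_{m\in\Z}\widehat U_1\Bigl(\frac{m-av/q}{v\delta}\Bigr).
\]
With $g=(v,q)$, the numbers $m-av/q$ are multiples of $g/q$, and each occurs at most $g$ times. Since $\widehat U_1(0)=0$, the sum is $O(g(qv\delta/g)^\ell)=O((qv\delta)^\ell)$. As $|M(n/v)|\le n/v$, the terms with $v<V_1$ contribute $O(nI^{-\ell})$ to \eqref{eq:T}.

For the remaining terms, define for real $v$
\[
  F_j(v)=M(n/v)U(vj\delta)\1_{v\ge V_1}.
\]
This function is supported in $[V/4,V/2]$, where $V=1/(j\delta)$. It vanishes identically unless
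\begin{equation}\label{eq:j-range}
  \frac1{4n\delta}\le j\le qI,
\end{equation}
and Lemma \ref{lem:mertens} gives $\|F_j\|_*\ll(nj\delta)^\sigma$. Now
\[
  c_q(vj)=\sum_{d\mid q}d\,\mu(q/d)\1_{d\mid vj},
  \qquad
  \sum_{d\mid q}\mu(q/d)(d,j)=\varphi(q)\1_{q\mid j}.
\]
The second identity is the Möbius inverse of $(d,j)=\sum_{r\mid d}\varphi(r)\1_{r\mid j}$. Applying Lemma \ref{lem:sampling} with $r=d/(d,j)$, we get
\[
  \sum_vF_j(v)c_q(vj)=\varphi(q)\1_{q\mid j}\int F_j
  +O\Bigl((nj\delta)^\sigma\sum_{d\mid q}\bigl(d^2+d\,(d,j)V\bigr)^{1/2}\Bigr).
\]
Here $d\le q\le1/(q\delta)\le IV$. Since $\sigma>1/2$, we also have $(nj\delta)^\sigma V^{1/2}\le(XI)^\sigma(qI\delta)^{-1/2}$. The error is therefore
\[
  \ll(XI)^\sigma(q\delta)^{-1/2}\sum_{d\mid q}d^{1/2}(d,j)^{1/2}.
\]
The ratio of the endpoints in \eqref{eq:j-range} is $O(h)$, so over that range $\sum_j(d,j)^{1/2}/j\ll b(d)\log2h$. After division by $j$ and summation, the total error is
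\[
  \ll(XI)^\sigma\delta^{-1/2}b(q)^2\log2h\ll h^\eps b(q)^2X^\Theta\delta^{-1/2}.
\]

In the main term write $j=qi$ and $v=1/(q\delta y)$. This gives
\[
  \varphi(q)\sum_{i\ge1}\frac1{qi}\int F_{qi}=\frac{\varphi(q)}{q^2\delta}\int_0^IM(Xy)\Omega(y)\,\frac{dy}y.
\]
Extending the integral to infinity costs $O(nI^{-\ell})$.
\end{proof}

\subsection{Choosing the denominators}

Put $Z=\max(1,n\delta)$. Then $h/Z^2\asymp H$, and $h\le n^{2-\eta}$ implies $H\ge h^{\eta/2}$. So for large $h$ the range
\begin{equation}\label{eq:Y-range}
  Zh^{3\eps}\le Y\le h^{1/2-3\eps}
\end{equation}
is nonempty. For $Y$ in this range take $X_0$ from Lemma \ref{lem:oscillation}, and set $Q=X_0/(n\delta)$. We have
\[
  Q\ge h^\eps,
  \qquad
  Q^2\delta\le Y^2/h\le h^{-6\eps}.
\]

Consider the integers $Q\le q\le(1+Y^{-\eps})Q$. They fill an interval of length at least $\sqrt Q$. Since $\sum_{q\le x}\varphi(q)/q=6x/\pi^2+O(\log x)$, the sum of $\varphi(q)/q^2$ over them is $\gg Y^{-\eps}$. The absolute values of their main terms in Lemma \ref{lem:T} thus add up to
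\[
  \gg\delta^{-1}Y^{\Theta-2\eps}\ge\delta^{-1}Y^\Theta h^{-\eps}.
\]
By \eqref{eq:b}, their error terms add up to
\[
  \ll h^\eps QY^\Theta\delta^{-1/2}\le\delta^{-1}Y^\Theta h^{-2\eps},
\]
which is negligible. Now \eqref{eq:test} gives
\[
  \|\Delta\|_p\gg h^{-\eps}Y^\Theta(h/Y^2)^{1-1/p}=h^{\Theta/2-\eps}(h/Y^2)^{1-1/p-\Theta/2}.
\]
At the two ends of \eqref{eq:Y-range}, the quantity $h/Y^2$ has order $Hh^{-6\eps}$ and $h^{6\eps}$. Choosing the better end, we obtain
\[
  \|\Delta\|_p\gg h^{\Theta/2-4\eps}H^{(1-1/p-\Theta/2)_+}.
\]
As $\eps$ can be taken arbitrarily small, this is the required lower bound.

\section{The upper bound}

In this section $1\le h\le A$ and $\sigma=\Theta+\eps$. Split \eqref{eq:decomposition} into blocks
\[
  \Delta_Q=\sum_vw(v)f_v,
  \qquad
  w(v)=M(n/v)\1_{Q\le v<2Q},
\]
where $Q\le n$ is a power of $2$. By Lemma \ref{lem:mertens}, as a function on $\Z$ the weight satisfies
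\[
  \|w\|_*\ll B:=(n/Q)^\sigma.
\]

\subsection{The first moment of a block}

\begin{lemma}[First moment]\label{lem:L1}
We have $\|\Delta_Q\|_1\ll B\min(1,Q^2\delta)\log^22h$.
\end{lemma}

\begin{proof}
Put $L=Q^2\delta\ll h$. If $L\le1$, use $\|f_v\|_1\le2v\delta$. Assume now that $L>1$. Splitting $v$ into residue classes modulo $r$ shows that
\begin{equation}\label{eq:shifts}
  \sum_v|w(v+r)-w(v)|^2\ll rB^2\qquad(r\ge1).
\end{equation}
Let $R=\max(1,\lfloor Q/L^2\rfloor)$ and $w_1(v)=R^{-1}\sum_{0\le r<R}w(v-r)$. This weight is supported in $[Q,3Q)$. If $R=1$ it equals $w$. Otherwise \eqref{eq:shifts} gives $\sum|w-w_1|\ll B\sqrt{QR}\le BQ/L$. So replacing $w$ by $w_1$ changes $\Delta_Q$ by $O(B)$ in $L^1$.

Let $W(\theta)=\sum w(v)e(v\theta)$, and define $W_1$ from $w_1$ in the same way. By \eqref{eq:shifts} and Parseval's identity,
\[
  \int_0^1|W(\theta)|^2|e(r\theta)-1|^2\,d\theta\ll rB^2.
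\]
By Cauchy--Schwarz, the integral of $|W|$ over $1/(4r)<\|\theta\|\le1/(2r)$ is therefore $O(B)$. The integral over $\|\theta\|\le1/Q$ is also $O(B)$, since $|W|\ll BQ$. Finally $|W_1(\theta)|\ll|W(\theta)|\min(1,1/(R\|\theta\|))$. Summing over dyadic $r\le Q$ gives
\begin{equation}\label{eq:wiener}
  \|W_1\|_1\ll B\log(2Q/R)\ll B\log2L.
\end{equation}

Convolve $\psi$ with the Jackson kernel. This is a nonnegative trigonometric polynomial of degree at most $2Q$, with integral $1$ and first absolute moment $O(1/Q)$. Since $\|\psi(\cdot+t)-\psi\|_1\ll|t|$, we obtain
\[
  \psi_Q(x)=\sum_{0<|k|\le2Q}a_ke(kx),
  \qquad
  a_k\ll\frac1{|k|},
  \qquad
  \|\psi-\psi_Q\|_1\ll\frac1Q.
\]
Replacing $\psi$ by $\psi_Q$ in each $f_v$ costs another $O(B)$ in $L^1$. What remains is
\[
  \sum_{0<|k|\le2Q}a_k\bigl(W_1(k\alpha)-W_1(k\alpha+k\delta)\bigr).
\]
Bernstein's inequality gives $\|W_1'\|_1\ll Q\|W_1\|_1$. The $L^1$ norm of the last sum is thus
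\[
  \ll\|W_1\|_1\sum_{k\le2Q}\frac{\min(1,kQ\delta)}k\ll\|W_1\|_1\log2L.
\]
Together with \eqref{eq:wiener}, this proves the lemma.
\end{proof}

\subsection{The second moment of a block}

To avoid losing a factor $\log n$, we remove a small set. Put $Q_0=1/(n\delta)$. Let $\B$ be the set of $\alpha\in[0,1]$ such that $(\alpha,\alpha+\delta]$ contains a reduced fraction with denominator at most $Q_0$. Such a fraction is at distance at least $\delta$ from every other member of $\Fn$, so it is the only member in the interval. Hence
\begin{equation}\label{eq:bad}
  |\B|\le\delta Q_0^2\le1/h,
  \qquad
  |\Delta|\le h\quad\text{on }\B.
\end{equation}
The set $\B$ is empty when $n\delta>1$. Write $\B^c=[0,1]\setminus\B$.

\begin{lemma}[Second moment]\label{lem:L2}
We have $\int_{\B^c}\Delta_Q^2\ll B^2\min(Q^2\delta,Q)\log2h$.
\end{lemma}

\begin{proof}
Let $v,v'\le n$ lie in $[Q,2Q)$, with greatest common divisor $g$ and least common multiple $m$. At most $4Q^2/d^2$ such pairs have $d\mid g$. By \eqref{eq:fourier},
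\begin{equation}\label{eq:covariance}
  \int_0^1f_vf_{v'}=\frac{vv'}{m^2}\int_0^1f_m^2=\frac gm\{m\delta\}(1-\{m\delta\}).
\end{equation}
This is at most $g^2/Q^2$, and summing gives $\int\Delta_Q^2\ll B^2Q$. That settles the case $Q\delta\ge1$.

In the other case, write \eqref{eq:covariance} as $g\delta-\kappa(v,v')$. Considering $m\delta<1$ and $m\delta\ge1$ separately, we find that
\[
  0\le\kappa(v,v')\le\min(g\delta,vv'\delta^2).
\]
On $\B$ we have $\Delta_Q=\Sigma-\lambda$, where $\Sigma=\sum w(v)N_v$ and $\lambda=\delta\sum vw(v)\ll BQ^2\delta$. Since each interval arising from $\B$ contains just one fraction,
\[
  \int_\B N_vN_{v'}=\delta\sum_{\substack{r\mid g\\r\le Q_0}}\varphi(r),
  \qquad
  \int_\B|\Sigma|\ll B\delta\sum_{r\le Q_0}\varphi(r)\frac Qr\le B\delta QQ_0\le B.
\]
Now use $\int_\B\Delta_Q^2\ge\int_\B\Sigma^2-2|\lambda|\int_\B|\Sigma|$ and $g=\sum_{r\mid g}\varphi(r)$. Subtracting from $\int_0^1\Delta_Q^2$ gives
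\begin{align*}
  \int_{\B^c}\Delta_Q^2
  &\ll B^2\sum_{v,v'}\Bigl(\delta\sum_{\substack{r\mid g\\r>Q_0}}\varphi(r)+\kappa(v,v')\Bigr)+B^2Q^2\delta\\
  &\ll B^2Q^2\delta\Bigl(1+\sum_{Q_0<r<2Q}\frac1r+\sum_{g\ge1}\min\Bigl(\frac1g,\frac{Q^2\delta}{g^2}\Bigr)\Bigr).
\end{align*}
Both $Q/Q_0$ and $Q^2\delta$ are $O(h)$, so the last bracket is $O(\log2h)$.
\end{proof}

\subsection{Summing the blocks}

On $\B^c$ we have $f_v=-v\delta$ for all $v\le Q_0$. The blocks with $2Q\le Q_0$ therefore contribute at most $n\delta Q_0=1$ there. There are $O(\log2h)$ other blocks, and each has $n/Q\ll h$.

For $1\le p\le2$ we have $\|F\|_p\le\|F\|_1^{2/p-1}\|F\|_2^{2-2/p}$. By Lemmas \ref{lem:L1} and \ref{lem:L2}, each of these blocks has $L^p(\B^c)$ norm at most a constant times
\[
  h^{2\eps}\Bigl(\frac nQ\Bigr)^\Theta\cdot
  \begin{cases}
    (Q^2\delta)^{1/p},& Q\le\delta^{-1/2},\\
    (Q^2\delta)^{1-1/p},& \delta^{-1/2}\le Q\le\delta^{-1},\\
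    Q^{1-1/p},& Q\ge\delta^{-1}.
  \end{cases}
\]
Since $1/2\le\Theta\le1$, this is nondecreasing in the first range and nonincreasing in the third. In the second range it equals
\[
  h^{2\eps}(n^2\delta)^{\Theta/2}(Q^2\delta)^{1-1/p-\Theta/2},
\]
and there $1\le Q^2\delta\le\min(n^2\delta,1/\delta)\ll H$.

If $\B$ is nonempty, then $H\asymp h$, and \eqref{eq:bad} shows that $\B$ contributes at most $h^{1-1/p}$ to the norm. Altogether,
\begin{equation}\label{eq:upper}
  \|\Delta\|_p\ll h^{\Theta/2+3\eps}H^{(1-1/p-\Theta/2)_+}.
\end{equation}
This completes the proof of Theorem \ref{thm:moments}.

\section{The moments above the threshold}

We now prove Theorem \ref{thm:asymptotic}. Note that $4/3\le p_0\le2$ and
\[
  p_0\Theta/2=p_0-1=1-p_0(1-\Theta).
\]

\subsection{The profile near a rational}

The function $S$ is continuous and vanishes on $[-1,1]$. For nonintegral $x>0$ we have $S'(x)=x^{-2}\sum_{m\le x}\varphi(m)$. The estimate $\sum_{m\le x}\varphi(m)=3x^2/\pi^2+O(x\log2x)$ then gives, almost everywhere,
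\begin{equation}\label{eq:E-prime}
  E'(x)\ll\frac{\log(2+|x|)}{1+|x|}.
\end{equation}

\begin{lemma}[Increments of the profile]\label{lem:J}
Let $p\ge p_0$. Then $J_p$ is continuous and positive on $(0,\infty)$, and
\[
  J_p(y)\asymp y^p\quad(0<y\le1),
  \qquad
  J_p(y)\ll y^{p_0-1+\eps}\quad(y\ge1).
\]
\end{lemma}

\begin{proof}
Continuity, positivity and the first estimate follow from \eqref{eq:E-prime} and the fact that $E'=-3/\pi^2$ on $(-1,1)$. Let $y\ge1$. By \eqref{eq:E-prime}, $E(x+y)-E(x)\ll\log^22y$, so it suffices to treat $p=p_0$. If $\Theta=1$, then $p_0=2$, and \eqref{eq:E-prime} gives $J_2(y)\ll y\log^42y$.

Suppose that $\Theta<1$, and take $\sigma\in(\Theta,1)$ close to $\Theta$. For $x>0$,
\[
  S(x)=\frac1{2\pi i}\int_{(2)}\frac{\zeta(s)}{\zeta(s+1)}\frac{x^s}{s(s+1)}\,ds.
\]
Move the line to $\Re s=\sigma-1$. The only pole crossed is $s=1$, with residue $3x/\pi^2$. On the new line the functional equation gives $\zeta(s)\ll(1+|\Im s|)^{3/2-\sigma}$. By \eqref{eq:littlewood}, the integrand is $O(x^{\sigma-1}(1+|\Im s|)^{-1-c})$ for some $c>0$. Applying Lemma \ref{lem:band} to dyadic ranges, we find that the restriction of $E$ to $[X,3X]$ satisfies $\|E\|_*\ll X^{\sigma-1}$.

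In particular $\int_{|x|\le2y}|E|^{p_0}\ll y^{1-p_0(1-\sigma)}$, which handles $-2y\le x\le y$. For $X\ge y$, grouping the points $x$ by their residue modulo $y$ gives
\[
  \int_X^{2X}|E(x+y)-E(x)|^2\,dx\ll yX^{2\sigma-2}.
\]
By Hölder's inequality, the corresponding integral of the $p_0$th power is
\[
  \ll X^{1-p_0(1-\sigma)}(y/X)^{p_0/2}.
\]
The total exponent of $X$ tends to $p_0/2-1<0$ as $\sigma\to\Theta$. We may therefore sum over dyadic $X\ge y$. The range $x\le-2y$ follows because $E$ is odd.
\end{proof}

\subsection{From the profile to the count}

Put $z=n\delta\ll1$ and $\Lambda=n\sqrt\delta\asymp\sqrt h$. For each $\alpha$, Dirichlet's theorem provides a reduced fraction $a/q$ such that
\begin{equation}\label{eq:dirichlet}
  q\le\delta^{-1/2},
  \qquad
  |x|\le\Lambda,
  \qquad\text{where }x=qn(\alpha-a/q).
\end{equation}
Choose one with least $q$, and define
\[
  \Pi(\alpha)=\frac nq\bigl(E(x+qz)-E(x)\bigr).
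\]

We count fractions by their determinant with $a/q$, as in \cite[Lemma 1]{Cipollini}. Let $m\ge1$. By Möbius inversion over the divisors of $m$, the number of coprime pairs $(u,v)$ with $uq-av=m$ and $v$ in an interval of length $\ell$ is $\varphi(m)\ell/(mq)+O(\tau(m))$. The same holds for $uq-av=-m$. Since $u/v-a/q=m/(qv)$, summation over $m$ gives
\[
  \#\bigl(\Fn\cap(a/q,a/q+t]\bigr)=\frac nqS(qnt)+O(\Lambda\log2\Lambda)
  \qquad(0\le qnt\le2\Lambda),
\]
and likewise on the left of $a/q$. Also $qz\le\Lambda$, and $h=3n^2\delta/\pi^2+O(\delta n\log2n)$, where the error is $O(\log2h)$ because $h\ll n$. Hence, for every $\alpha$,
\begin{equation}\label{eq:pointwise}
  \Delta(\alpha)=\Pi(\alpha)+O(\sqrt h\log2h).
\end{equation}

Changing variables from $\alpha$ to $x$ near each fraction, we get
\begin{equation}\label{eq:Pi}
  \int_0^1|\Pi|^p\le n^{p-1}\sum_{q\le\delta^{-1/2}}\frac{\varphi(q)}{q^{p+1}}J_p(qz).
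\end{equation}
For $p=p_0$ this is $O(h^{p_0-1+\eps})$ by Lemma \ref{lem:J}, and \eqref{eq:upper} gives the same bound for $\int|\Delta|^{p_0}$. Combining these bounds with \eqref{eq:pointwise}, for $p>p_0$ we obtain
\begin{equation}\label{eq:difference}
  \int_0^1|\Delta-\Pi|^p\ll(\sqrt h\log2h)^{p-p_0}h^{p_0-1+\eps}=o(h^{p-1}).
\end{equation}

Let $p>p_0$, and let $\mathcal M$ be the right side of \eqref{eq:Pi} with the sum extended to all $q\ge1$. Lemma \ref{lem:J} gives $\mathcal M\asymp(nz)^{p-1}\asymp h^{p-1}$. We claim that $\int|\Pi|^p\sim\mathcal M$.

Fix large constants $K_1,K_2$ with $K_2\ge2K_1$. Suppose that $qz\le K_1$ and $|qn(\alpha-a/q)|\le K_2$. For large $h$, the fraction $a/q$ is then the only one satisfying \eqref{eq:dirichlet}. Indeed, a different one $a'/q'$ would give
\[
  1\le|aq'-a'q|\le\frac{q'K_2}n+q\sqrt\delta\le\frac{K_1+K_2}\Lambda.
\]
So $\int|\Pi|^p$ is at least the part of $\mathcal M$ with $qz\le K_1$ and $|x|\le K_2$. By Lemma \ref{lem:J} and \eqref{eq:E-prime}, the omitted part is
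\[
  \ll h^{p-1}\bigl(K_1^{p_0-p+\eps}+K_1K_2^{1-p+\eps}\bigr).
\]
Taking first $K_1$ and then $K_2$ large proves the claim. Minkowski's inequality and \eqref{eq:difference} now give $\int|\Delta|^p\sim\mathcal M$.

Finally, suppose that $z\to0$. The function $y^{-p}J_p(y)$ is continuous, bounded, and $O(y^{-1-c})$ for some $c>0$. Since $\varphi(q)/q$ has mean value $6/\pi^2$,
\[
  \mathcal M\sim\frac6{\pi^2}(nz)^{p-1}\int_0^\infty\frac{J_p(y)}{y^p}\,dy.
\]
As $nz\sim\pi^2h/3$, Theorem \ref{thm:asymptotic} follows.

\section{Conclusion}

Theorem \ref{thm:moments} with $p=1$, together with \eqref{eq:G}, gives
\[
  G_n(h)=h^{\Theta/2+o(1)},
\]
and the stated criterion for the Riemann hypothesis follows at once. The periodic sequence $x_i-i/A$ has mean zero, by the symmetry of $\Fn$. Averaging over $h$ and using the triangle inequality, we get
\[
  \frac12\max_{h\le A}G_n(h)\le\sum_{i=1}^A\Bigl|x_i-\frac iA\Bigr|\le\max_{h\le A}G_n(h).
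\]
Apply \eqref{eq:upper} on the right, and take $h=\lfloor n^{2-\eta}\rfloor$ with $\eta$ arbitrarily small on the left. This shows that the middle sum is $n^{\Theta+o(1)}$ and completes the proof of Theorem \ref{thm:main}.

By Markov's inequality, almost all intervals with expected count $h$ contain $h+O(h^{\Theta/2+\eps})$ Farey fractions. In the other direction, Hölder's inequality and the case $p=4/3$ of Theorem \ref{thm:moments} show that $|\Delta|\ge h^{\Theta/2-\eps}$ on a set of measure $h^{-o(1)}$. We have not proved this lower bound for almost all intervals, and we do not obtain a limit law for $\Delta$.

\section*{Acknowledgments and contribution statement}

This paper was written by Claude, an AI model. The function $S$ and the determinant count in Section 6 are taken from Cipollini \cite{Cipollini}. Expressing the Farey discrepancy through $M(n/v)$ goes back to Franel and Landau \cite{Franel,Landau}, and the kernel in Lemma \ref{lem:oscillation} follows Pintz \cite{Pintz}. The proofs have not been formalized.

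\begin{thebibliography}{99}

\bibitem{BCZ}
F.~P. Boca, C.~Cobeli and A.~Zaharescu,
\newblock A conjecture of R.~R. Hall on Farey points,
\newblock \emph{J. Reine Angew. Math.} \textbf{535} (2001), 207--236.

\bibitem{BZ}
F.~P. Boca and A.~Zaharescu,
\newblock The correlations of Farey fractions,
\newblock \emph{J. London Math. Soc.} \textbf{72} (2005), 25--39.

\bibitem{Cipollini}
R.~Cipollini,
\newblock Optimality of Wouter van Doorn's upper bound for the Mayer--Erdős Farey problem,
\newblock arXiv:2607.23302, 2026.

\bibitem{DNNZ}
A.~Dong, H.~X. Nguyen, V.~A. Nguyen and A.~Zaharescu,
\newblock Effective estimates for a class of Farey fraction sums and bounds for Mundici-type constants,
\newblock arXiv:2606.12907, 2026.

\bibitem{vanDoorn}
W.~van Doorn,
\newblock Improved bounds for the Mayer--Erdős phenomenon on similarly ordered Farey fractions,
\newblock arXiv:2509.00121, 2025.

\bibitem{Dress}
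F.~Dress,
\newblock Discrépance des suites de Farey,
\newblock \emph{J. Théor. Nombres Bordeaux} \textbf{11} (1999), 345--367.

\bibitem{Erdos}
P.~Erdős,
\newblock A note on Farey series,
\newblock \emph{Quart. J. Math.} \textbf{os-14} (1943), 82--85.

\bibitem{Franel}
J.~Franel,
\newblock Les suites de Farey et le problème des nombres premiers,
\newblock \emph{Göttinger Nachrichten} (1924), 198--201.

\bibitem{Hall}
R.~R. Hall,
\newblock On consecutive Farey arcs II,
\newblock \emph{Acta Arith.} \textbf{66} (1994), 1--9.

\bibitem{KZ}
P.~Kargaev and A.~Zhigljavsky,
\newblock Asymptotic distribution of the distance function to the Farey points,
\newblock \emph{J. Number Theory} \textbf{65} (1997), 130--149.

\bibitem{Landau}
E.~Landau,
\newblock Bemerkungen zu der vorstehenden Abhandlung von Herrn Franel,
\newblock \emph{Göttinger Nachrichten} (1924), 202--206.

\bibitem{Marklof}
J.~Marklof,
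\newblock Fine-scale statistics for the multidimensional Farey sequence,
\newblock arXiv:1207.0954, 2012.

\bibitem{OpenAI}
OpenAI,
\newblock The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$,
\newblock preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{Pintz}
J.~Pintz,
\newblock Oscillatory properties of $M(x)=\sum_{n\le x}\mu(n)$, I,
\newblock \emph{Acta Arith.} \textbf{42} (1982), 49--55.

\bibitem{Stechkin}
S.~B. Stechkin,
\newblock Farey sequences,
\newblock \emph{Math. Notes} \textbf{61} (1997), 76--95.

\bibitem{Titchmarsh}
E.~C. Titchmarsh,
\newblock \emph{The Theory of the Riemann Zeta-Function},
\newblock 2nd ed., revised by D.~R. Heath-Brown, Oxford University Press, 1986.

\bibitem{WXZ}
Y.~Wang, M.~Xie and Z.~Zhao,
\newblock An exact formula for Erdős' problem 1005,
\newblock arXiv:2608.15681, 2026.

\bibitem{Ford}
\emph{A mean-square lower bound for the Ford-circle density},
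\newblock arXiv:2612.09915, 2026.

\end{thebibliography}
\end{document}
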